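\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Qind}{Q_{\mathrm{ind}}}
\newcommand{\Tbig}{T[\cQ]}
\newcommand{\Lbig}{\cL[\cQ]}
\newcommand{\Thx}{\Th(\cQ)}
\newcommand{\NSOP}{\mathrm{NSOP}_1}
\newcommand{\SOP}{\mathrm{SOP}_1}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\seq}{\subseteq}
\newcommand{\clqed}{\hfill$\dashv_{\text{\scriptsize{claim}}}$}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

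\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Enriching a predicate by choosing witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a stably embedded $\emptyset$-definable set in a complete theory $T$, and let $\Tbig$ be obtained by expanding the induced structure on $Q$ to a structure $\cQ$. Conant, d'Elb\'ee, Halevi, Jimenez and Rideau-Kikuchi proved that stability, superstability and $\omega$-stability pass from $T$ and $\Thx$ to $\Tbig$, and that simplicity and $\NSOP$ do so under extra hypotheses. We give short proofs of these theorems by writing each formula with one block of existential quantifiers over $Q$ and choosing witnesses for that block. The proofs use none of the extra hypotheses, which answers a question of those authors. They also cover $\lambda$-stability and supersimplicity.
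\end{abstract}

\maketitle

\section{Introduction}

The first strictly stable expansions of $(\Z,+)$ were built by Conant, d'Elb\'ee, Halevi, Jimenez and Rideau-Kikuchi \cite{CDHJR}. One names a sparse set of integers, and then places a strictly stable structure on it. That the result is still stable is an instance of the main theorems of \cite{CDHJR}, which concern the following situation. A complete theory $T$ has a stably embedded $\emptyset$-definable set $Q$, the induced structure $\Qind$ is expanded to a structure $\cQ$, and $\Tbig$ is the resulting expansion of $T$. A property is \emph{preserved} if $\Tbig$ has it whenever $T$ and $\Thx$ do.

Preservation of NIP is due to Chernikov and Simon \cite{ChSi} and to Jahnke and Simon \cite{JaSi}. Preservation of NTP$_2$ is derived in \cite{CDHJR} from work of Chernikov and Hils \cite{CheHil}. Theorem A of \cite{CDHJR} treats stability, superstability and $\omega$-stability. Theorem B treats simplicity and $\NSOP$, assuming that $T$ is simple, that $T$ eliminates hyperimaginaries, and that $Q$ is ``algebraically embedded''. The discussion closing \cite[Section 4]{CDHJR} raises two questions.

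\begin{question}\label{ques}$~$
\begin{enumerate}[$(a)$]
\item Are simplicity and $\NSOP$ preserved without these assumptions?
\item Can this be shown by a combinatorial argument, like those for NIP and NTP$_2$?
\end{enumerate}
\end{question}

Interpolative fusions \cite{KTW} give further cases of $(a)$, all with $\Qind$ stable (see \cite[Section 5]{CDHJR}). More recently, Schreiber \cite{Sch} has shown that distality is preserved, and J.~Kim \cite{JKim} has transferred many dividing lines through particular constructions, such as algebraically closed fields with a distinguished subfield. We know of no earlier answer to Question \ref{ques} in general.

Here we reprove Theorems A and B of \cite{CDHJR}, and answer both parts of the question positively. We start from the fact that every formula $\varphi(x,y)$ of $\Tbig$ can be written as
\[
\exists z\in Q^n\,\big(\psi(x,y,z)\wedge\theta(z)\big),
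\]
where $\psi$ is a formula of $T$ and $\theta$ is a formula of $\cQ$. If $d$ satisfies $\theta$, then $\psi(x,a,d)$ implies $\varphi(x,a)$. So, to move a configuration from $\Tbig$ to $T$, we replace each $\varphi(x,a)$ by some $\psi(x,a,d)$. Inconsistency survives any such replacement, and the tameness of $\cQ$ is needed only to choose the witnesses $d$ coherently.

\begin{alphatheorem}\label{athm:A}
Suppose $Q$ is $\emptyset$-definable and stably embedded in a complete theory $T$, and $\cQ$ is any expansion of $\Qind$. For every infinite $\lambda\geq|\Lbig|$, the theory $\Tbig$ is $\lambda$-stable if and only if $T$ and $\Thx$ are. In particular, the same equivalence holds for stability, superstability and $\omega$-stability.
\end{alphatheorem}

We prove this in Section \ref{sec:stable} by moving all witnesses into one set of size $\lambda$. The three cases are handled separately in \cite{CDHJR}, and superstability there depends on Shelah's theorem on the saturation spectrum. Our argument is a single count of types.

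\begin{alphatheorem}\label{athm:B}
With $T$, $Q$ and $\cQ$ as in Theorem \ref{athm:A}, the theory $\Tbig$ is simple (resp., supersimple, $\NSOP$) if and only if $T$ and $\Thx$ are.
\end{alphatheorem}

Since simple theories are $\NSOP$, this contains \cite[Theorem B]{CDHJR}. The proof given there builds an auxiliary structure out of the finite covers of $Q$, shows that it is $\NSOP$, and uses it to verify a Kim--Pillay style criterion. Our proof (Theorems \ref{thm:simple} and \ref{thm:nsop}) uses only basic facts on dividing and the description of $\SOP$ by sequences of pairs \cite{KR}. Under its extra hypotheses, \cite{CDHJR} also describes (Kim-)independence over models in $\Tbig$. We recover this in Corollary \ref{cor:ind}, without elimination of hyperimaginaries. Section \ref{sec:Z} returns to the integers. We do not revisit NIP or NTP$_2$.

Several ideas come from earlier work. Proposition \ref{prop:normal} is a syntactic form of the analysis of types in \cite[Section 2]{CDHJR}, and sharpens the reduction to quantifiers over $Q$ in \cite[Lemma 46]{ChSi}. Adding elements of $Q$ to the parameters of a configuration is the strategy of \cite{CheHil} and \cite{JaSi}. Lemma \ref{lem:move} is a variant of \cite[Lemma 2.6]{Ram}, and the induction that follows it adapts Ramsey's proof there that $\SOP$ is witnessed in one variable. All of the statements just mentioned that we need are proved below.

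\subsection*{Notation and conventions}

Languages may be many-sorted. Tuples are finite, except in Section \ref{sec:ind}. We write $a_{<i}$ for $(a_j)_{j<i}$, and use juxtaposition for unions. As in \cite[Section 3.1]{CDHJR}, $\omega$-stability refers to countable languages.

Each property in Theorems \ref{athm:A} and \ref{athm:B} passes from a theory to its reducts, to the structures it interprets, and to its expansion by imaginaries. So only the ``if'' directions require proof.

\section{Preliminaries on stably embedded sets}\label{sec:prelim}

Fix a complete $\cL$-theory $T$ and an $\emptyset$-definable set $Q$. We assume that $Q$ is \textbf{stably embedded}: in each model of $T$, a subset of $Q^n$ that is definable with parameters is definable with parameters from $Q$. The structure $\Qind$ has a relation for each $\emptyset$-definable subset of each $Q^n$. Let $\cQ$ expand $\Qind$, in a language $\cL_{\cQ}$ that we may take to be relational, and put $\Lbig=\cL\cup\cL_{\cQ}$. The theory $\Tbig$ consists of $T$, of $\Thx$ relativized to $Q$, and of the definitions of the relations of $\Qind$. The new relations hold only of tuples from $Q$.

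The letters $z,z',w$ always denote tuples of variables ranging over $Q$, possibly empty. We write $Q^{\eq}$ for the imaginary sorts of $\Qind$, which belong both to $T^{\eq}$ and to $\cQ^{\eq}$.

If $|Q|\leq 1$ then $\Tbig$ is a definitional expansion of $T$, so assume $|Q|\geq 2$. Then stable embeddedness is uniform: for each $\cL$-formula $\psi(x,z)$ there is an $\cL$-formula $\psi'(w,z)$ such that
\begin{equation}\label{eq:uniform}
T\models\forall x\,\exists w\,\forall z\,\big(\psi(x,z)\leftrightarrow\psi'(w,z)\big).
\end{equation}
Indeed, finitely many formulas $\psi'$ suffice by compactness, and equalities among extra coordinates of $w$ can select one of them. Note that $\psi'$ is a relation of $\Qind$.

\begin{proposition}\label{prop:normal}
The following hold modulo $\Tbig$.
\begin{enumerate}[$(a)$]
\item Every $\Lbig$-formula $\varphi(x)$ is equivalent to one of the form $\exists z\,(\psi(x,z)\wedge\theta(z))$, with $\psi$ an $\cL$-formula and $\theta$ an $\cL_{\cQ}$-formula.
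\item For every $\Lbig$-formula $\chi(z,y)$, there are a formula $\chi^*$ of $\cQ^{\eq}$ and a map $y\mapsto y^*$ into $Q^{\eq}$, which is $\emptyset$-definable in $T^{\eq}$, such that $\chi(z,y)$ is equivalent to $\chi^*(z,y^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part $(a)$. Atomic $\cL$-formulas have this form. If $R\in\cL_{\cQ}$ and $t(x)$ is a tuple of terms, then $R(t(x))$ is equivalent to $\exists z\,(z=t(x)\wedge R(z))$. The form is clearly preserved by conjunction and existential quantification. Finally, by \eqref{eq:uniform}, the negation of $\exists z\,(\psi(x,z)\wedge\theta(z))$ is equivalent to
\[
\exists w\,\Big(\forall z\,\big(\psi(x,z)\leftrightarrow\psi'(w,z)\big)\ \wedge\ \neg\exists z\,\big(\psi'(w,z)\wedge\theta(z)\big)\Big).
\]
The first conjunct is an $\cL$-formula, and the second is an $\cL_{\cQ}$-formula in $w$.

Part $(b)$. Write $\chi(z,y)$ as $\exists z'\,(\psi(y,z,z')\wedge\theta(z'))$, and take $\psi'(w,z,z')$ as in \eqref{eq:uniform}. Call two values of $w$ equivalent if they define the same set through $\psi'$. Let $y^*$ be the class of those $w$ that define the set $\psi(y,z,z')$. Let $\chi^*(z,y^*)$ say that $\exists z'\,(\psi'(w,z,z')\wedge\theta(z'))$ holds for $w$ in this class.
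\end{proof}

By part $(a)$, every sentence is equivalent to an $\cL_{\cQ}$-sentence, so $\Tbig$ is complete. From now on we work in a monster model $\cU$ of $\Tbig$, and identify $Q$ and $\cQ$ with their interpretations in $\cU$. Types, indiscernibility and dividing refer to $\Tbig$ unless we indicate $T$ or $\cQ$.

\begin{definition}
For each formula $\varphi(x,y)$, fix $\psi(x,y,z)$ and $\theta(z)$ as in Proposition \ref{prop:normal}$(a)$. A \textbf{witness} for $\varphi(c,a)$ is a tuple $d$ from $Q$ satisfying $\psi(c,a,d)\wedge\theta(d)$.
\end{definition}

Thus $\varphi(c,a)$ holds exactly when it has a witness, and
\begin{equation}\label{eq:witness}
\text{if $\theta(d)$ holds, then $\psi(x,a,d)\vdash\varphi(x,a)$.}\tag{$\dagger$}
\end{equation}

\begin{remark}\label{rem:star}
Suppose each element of $B'\seq Q^{\eq}$ is definable over $B$. The map $y\mapsto y^*$ commutes with automorphisms, so $b\equiv_B b'$ implies $b^*\equiv^{\cQ}_{B'}(b')^*$. Likewise, it sends $B$-indiscernible sequences to $B'$-indiscernible sequences of $\cQ^{\eq}$.
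\end{remark}

\section{Preservation of stability}\label{sec:stable}

\begin{theorem}\label{thm:stable}
Let $\lambda\geq|\Lbig|$ be infinite. If $T$ and $\Thx$ are $\lambda$-stable, then $\Tbig$ is $\lambda$-stable.
\end{theorem}

\begin{proof}
Over any set $C$ with $|C|\leq\lambda$, the elements of $Q$ realize at most $\lambda$ types. Indeed, by Proposition \ref{prop:normal}$(b)$, all $C$-definable subsets of $Q$ are definable in $\cQ$ over one set of size at most $\lambda$, and $\Thx$ is $\lambda$-stable.

Now fix $B$ with $|B|\leq\lambda$. For $i<\lambda$, recursively choose $D_i\seq Q$ of size at most $\lambda$ realizing every type over $BD_{<i}$ of an element of $Q$. Let $D=\bigcup_{i<\lambda}D_i$. Every sequence of length $\lambda$ from $Q$ is conjugate over $B$ to a sequence from $D$: choose the image of its $i$th term in $D_i$, by recursion on $i$.

Let $p(x)$ be a complete type over $B$. Take a realization $c$, and a witness for $\varphi(c,b)$ for each $\varphi(x,b)\in p$. These witnesses involve at most $\lambda$ elements of $Q$. After applying an automorphism over $B$ to them and to $c$, we may assume that they all lie in $D$. Then $\tp^T(c/BD)\vdash p$ by \eqref{eq:witness}. So distinct types over $B$ yield distinct $\cL$-types over $BD$. There are at most $\lambda$ of the latter, since $|BD|\leq\lambda$ and $T$ is $\lambda$-stable.
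\end{proof}

Theorem \ref{athm:A} follows. For stability, take $\lambda=2^{|\Lbig|+\aleph_0}$. For superstability, take all sufficiently large $\lambda$. For $\omega$-stability, take $\lambda=\aleph_0$.

\section{Preservation of simplicity and $\NSOP$}\label{sec:simple}

\subsection{Preliminaries}

A \textbf{dividing chain} of length $\kappa$ is a consistent sequence of formulas $(\varphi_i(x,a_i))_{i<\kappa}$ in which each $\varphi_i(x,a_i)$ divides over $a_{<i}$. The following is standard; see \cite[Chapter 7]{TZ} and \cite[Chapter 2]{Kim}.

\begin{fact}\label{fact:div}
Let $S$ be a complete theory, and let $\kappa>|S|$ be regular.
\begin{enumerate}[$(a)$]
\item $S$ is simple if and only if it has no dividing chain of length $\kappa$. It is supersimple if and only if it has none of length $\omega$.
\item Suppose $\varphi(x,a)$ divides over $A$. Then so does every formula implying it. If $\tp(D/Aa)$ does not divide over $A$, then $\varphi(x,a)$ divides over $AD$.
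\end{enumerate}
\end{fact}

Call a sequence of pairs $(a_i,b_i)_{i<\omega}$ an \textbf{array over $B$} if $a_i\equiv_{Ba_{<i}b_{<i}}b_i$ for all $i$. We omit $B$ when it is empty.

\begin{fact}[{Kaplan--Ramsey \cite[Proposition 2.4]{KR}}]\label{fact:array}
A complete theory has $\SOP$ if and only if there are a formula $\varphi(x,y)$ and an array $(a_i,b_i)_{i<\omega}$ such that $\{\varphi(x,a_i):i<\omega\}$ is consistent and $\{\varphi(x,b_i):i<\omega\}$ is $2$-inconsistent.
\end{fact}

By Ramsey's theorem and compactness, the array can be taken to be an indiscernible sequence of pairs.

\subsection{Simplicity of $\Tbig$}

A dividing chain in $\Tbig$ becomes a dividing chain in $T$ once we add witnesses and pass to a sparse enough subsequence.

\begin{theorem}\label{thm:simple}
If $T$ and $\Thx$ are simple (resp., supersimple), then $\Tbig$ is simple (resp., supersimple).
\end{theorem}

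\begin{proof}
Let $\kappa=(|\Lbig|+\aleph_0)^+$ in the simple case, and $\kappa=\omega$ in the supersimple case. Suppose $(\varphi_i(x,a_i))_{i<\kappa}$ is a dividing chain in $\Tbig$, realized by $c$.
\medskip

\noindent\textit{Claim.} If $D\seq Q$ and $|D|<\kappa$, then for all sufficiently large $i<\kappa$, the type $\tp(D/a_{\leq i})$ does not divide over $a_{<i}$.

\noindent\textit{Proof.} As $\kappa$ is regular and dividing has finite character, we may assume that $D$ is a finite tuple $d$. Suppose the claim fails. Then, for each $i$ in an unbounded set $I\seq\kappa$, some $\chi_i(z,b_i)\in\tp(d/a_{\leq i})$ divides over $a_{<i}$. Apply Proposition \ref{prop:normal}$(b)$ to each $\chi_i$. For $j<i$ in $I$, the element $b_j^*$ is definable over $a_{<i}$. So, by Remark \ref{rem:star}, $\chi_i^*(z,b_i^*)$ divides in $\cQ^{\eq}$ over $\{b_j^*:j\in I,\ j<i\}$. Since $d$ satisfies all of these formulas, they form a dividing chain of length $\kappa$ in $\cQ^{\eq}$. This contradicts Fact \ref{fact:div}$(a)$.\clqed
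\medskip

Let $d_i$ be a witness for $\varphi_i(c,a_i)$, and let $\psi_i$ be the $\cL$-formula attached to $\varphi_i$. Using the claim, choose an increasing sequence $(i_\alpha)_{\alpha<\kappa}$ in $\kappa$ such that $\tp(D_\alpha/a_{\leq i_\alpha})$ does not divide over $a_{<i_\alpha}$, where $D_\alpha=(d_{i_\beta})_{\beta<\alpha}$.

Fix $\alpha$ and put $i=i_\alpha$. By Fact \ref{fact:div}$(b)$, $\varphi_i(x,a_i)$ divides over $a_{<i}D_\alpha$, and hence so does $\psi_i(x,a_i,d_i)$, by \eqref{eq:witness}. It also divides over this set in $T$, because indiscernible sequences stay indiscernible in a reduct. Thus $(\psi_{i_\alpha}(x,a_{i_\alpha},d_{i_\alpha}))_{\alpha<\kappa}$ is a dividing chain in $T$, realized by $c$. This is a contradiction.
\end{proof}

\subsection{$\NSOP$ of $\Tbig$}

We now add witnesses to an array, one pair at a time. To continue, we need the next $a$ and $b$ to have the same type over the witnesses already chosen. The following lemma arranges this, and is our only use of $\NSOP$ for $\cQ$.

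\begin{lemma}\label{lem:move}
Assume $\Thx$ is $\NSOP$. Let $e$ be a tuple from $Q$, and let $(a_i,b_i)_{i<\omega}$ be an array over $B$ that is indiscernible over $Be$. Then there is $e'\equiv_{Ba_{\geq1}}e$ such that $b_0\equiv_{Be'}a_1$.
\end{lemma}

\begin{proof}
It suffices to find $e'\equiv_{Ba_{\geq1}}e$ with $e'b_0\equiv_B ea_0$, since $ea_0\equiv_B ea_1\equiv_B e'a_1$. Suppose there is none. By compactness, there are $m\geq1$ and formulas $\alpha,\beta$ over a finite tuple $g$ from $B$ such that $\alpha(e,a_1,\ldots,a_m)$ and $\beta(e,a_0)$ hold, while
\begin{equation}\label{eq:incons}
\beta(z,b_0)\wedge\alpha(z,a_1,\ldots,a_m)\quad\text{is inconsistent.}
\end{equation}
Cut the array into blocks of length $m+1$. For $j<\omega$ and $k=j(m+1)$, set
\[
u_j=(a_k,\ldots,a_{k+m-1},a_{k+m},g),\qquad v_j=(a_k,\ldots,a_{k+m-1},b_{k+m},g).
\]
Then $(u_j,v_j)_{j<\omega}$ is an array, because $a_{k+m}$ and $b_{k+m}$ have the same type over $B$ and all earlier terms. Let $\chi(z,y)$ be the formula without parameters such that
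\[
\chi(z,y_0,\ldots,y_m,g)\quad\text{is}\quad\alpha(z,y_0,\ldots,y_{m-1})\wedge\beta(z,y_m).
\]
By indiscernibility over $Be$, the tuple $e$ satisfies every $\chi(z,u_j)$. If $j<j'$, then the $\beta$-part of $\chi(z,v_j)$ is inconsistent with the $\alpha$-part of $\chi(z,v_{j'})$, by \eqref{eq:incons} and indiscernibility over $B$.

Apply Proposition \ref{prop:normal}$(b)$ to $\chi$. By Remark \ref{rem:star}, $(u_j^*,v_j^*)_{j<\omega}$ is an array in $\cQ^{\eq}$. Together with $\chi^*$, it shows that $\Th(\cQ^{\eq})$ has $\SOP$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:nsop}
If $T$ and $\Thx$ are $\NSOP$, then $\Tbig$ is $\NSOP$.
\end{theorem}

\begin{proof}
Suppose $\Tbig$ has $\SOP$. Take $\varphi(x,y)$ and an indiscernible array $(a_i,b_i)_{i<\omega}$ as in Fact \ref{fact:array}. Let $\psi$ and $\theta$ be the formulas attached to $\varphi$, and put $B_n=a_{<2n}b_{<2n}$.
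\medskip

\noindent\textit{Claim.} For each $n<\omega$, there is a tuple $e=(d_k,d'_k)_{k<n}$ from $Q$ such that:
\begin{enumerate}[$(i)$]
\item for all $k<n$, $\theta(d_k)$ holds and $a_{2k+1}d_k\equiv_{B_kd_{<k}d'_{<k}}b_{2k}d'_k$;
\item $\{\psi(x,a_{2k+1},d_k):k<n\}\cup\{\varphi(x,a_i):i\geq2n\}$ is consistent.
\end{enumerate}

\noindent\textit{Proof.} The case $n=0$ is given. Suppose $e$ works for $n$. Note that $(i)$ depends only on $\tp(e/B_n)$, and that the tail $J=(a_i,b_i)_{i\geq2n}$ is a $B_n$-indiscernible array over $B_n$.

We may assume that $J$ is indiscernible over $B_ne$. To see this, take a $B_ne$-indiscernible sequence $J'$ realizing the Ehrenfeucht--Mostowski type of $J$ over $B_ne$. Then $(ii)$ holds with $J'$ in place of $J$, and $J'\equiv_{B_n}J$. Now replace $e$ by its image under an automorphism over $B_n$ sending $J'$ to $J$.

Lemma \ref{lem:move}, applied to $J$, gives $e'\equiv_{B_na_{>2n}}e$ with $b_{2n}\equiv_{B_ne'}a_{2n+1}$. Replace $e$ by $e'$. Then $(i)$ still holds, and the set in $(ii)$ is still consistent after omitting $\varphi(x,a_{2n})$. Let $c$ realize this smaller set, and let $d_n$ be a witness for $\varphi(c,a_{2n+1})$. Choose $d'_n$ with $a_{2n+1}d_n\equiv_{B_ne}b_{2n}d'_n$. This gives $(i)$ for $n+1$, and $c$ realizes the set in $(ii)$ for $n+1$.\clqed
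\medskip

By compactness, there is $(d_k,d'_k)_{k<\omega}$ such that $(i)$ holds for all $k$ and $\{\psi(x,a_{2k+1},d_k):k<\omega\}$ is consistent. By $(i)$, the sequence $(a_{2k+1}d_k,\ b_{2k}d'_k)_{k<\omega}$ is an array in $\Tbig$, and hence in $T$. Also by $(i)$, each $d'_k$ satisfies $\theta$. So $\psi(x,b_{2k},d'_k)\vdash\varphi(x,b_{2k})$ by \eqref{eq:witness}, and $\{\psi(x,b_{2k},d'_k):k<\omega\}$ is $2$-inconsistent. Therefore $T$ has $\SOP$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{athm:B}.

\subsection{Independence over models}\label{sec:ind}

With Theorem \ref{athm:B} in hand, the description of independence in \cite[Section 4.5]{CDHJR} follows from Kim's lemma. In this subsection, tuples may be infinite.

\begin{fact}[{Kaplan--Ramsey \cite[Sections 3.3 and 8]{KR}}]\label{fact:kim}
Let $M$ be a model of an $\NSOP$ theory, and let $(b_i)_{i<\omega}$ be a Morley sequence over $M$ in a global coheir of $\tp(b/M)$. Then $a$ is Kim-independent from $b$ over $M$ if and only if there is $a'$ with $a'b_i\equiv_M ab$ for all $i$. In a simple theory, Kim-independence over models is forking independence.
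\end{fact}

Let $\ol{a}=\dcl^{\eq}_T(a)\cap Q^{\eq}$, enumerated by the $\emptyset$-definable partial functions of $T^{\eq}$ that produce its elements from $a$. If $M$ is a model, then $\ol{M}$ is interdefinable with the model $\cQ(M)$. For tuples $u,u'$ from $Q^{\eq}$, Proposition \ref{prop:normal}$(b)$, applied to representatives of $u$ and $u'$, gives
\begin{equation}\label{eq:types}
\text{if $b\equiv^T b'$ and $u\ol{b}\equiv^{\cQ}u'\ol{b'}$, then $ub\equiv u'b'$.}
\end{equation}

Write $\ind^T$ for forking independence in $T^{\eq}$, and $\ind^{\cQ}$ for Kim-independence in $\cQ^{\eq}$. Following \cite{CDHJR}, we call $Q$ \textbf{algebraically embedded} if $\ol{ab}\seq\acl^{\eq}_T(\ol{a}\,\ol{b})$ whenever $a\ind^T_C b$, both $a$ and $b$ contain $C$, and $C$ contains a model.

\begin{corollary}\label{cor:ind}
Assume that $T$ is simple, $Q$ is algebraically embedded, and $\Thx$ is $\NSOP$. Let $M\prec\cU$, and let $a$ and $b$ contain $M$. Then $a$ is Kim-independent from $b$ over $M$ in $\Tbig$ if and only if
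\[
a\ind^T_M b\quad\text{and}\quad\ol{a}\ind^{\cQ}_{\ol{M}}\ol{b}.
\]
If $\Thx$ is simple, this describes forking independence over models in $\Tbig$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:nsop}, $\Tbig$ is $\NSOP$. Let $(b_i)_{i<\omega}$ be a Morley sequence over $M$ in a global coheir of $\tp(b/M)$, with $b_0=b$. Finite satisfiability passes to reducts and to definable images. So Fact \ref{fact:kim} applies to $(b_i)_{i<\omega}$ in both $\Tbig$ and $T$, and to $(\ol{b_i})_{i<\omega}$ in $\cQ^{\eq}$. The forward implication follows at once.

Conversely, assume both independence conditions. The second gives $u$ with $u\ol{b_i}\equiv^{\cQ}\ol{a}\,\ol{b}$ for all $i$. Then $ub_i\equiv\ol{a}b$ by \eqref{eq:types}. After moving the sequence by an automorphism over $b$, we may assume $u=\ol{a}$. Put $d=\ol{ab}$, and choose $d_i$ with $b_id_i\equiv_{M\ol{a}}bd$. By Ramsey's theorem and compactness, we may assume that $(b_id_i)_{i<\omega}$ is $M\ol{a}$-indiscernible. This does not change the type of $(b_i)_{i<\omega}$ over $M$.

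Since $T$ is simple and $\ol{a}\seq\dcl^{\eq}_T(a)$, the first condition gives $a\ind^T_{M\ol{a}}b$. By algebraic embeddedness, $d\seq\acl^{\eq}_T(\ol{a}b)$, so $a\ind^T_{M\ol{a}}bd$. Hence there is $a'$ with $a'b_id_i\equiv^T abd$ for all $i$. It follows that $\ol{a'b_i}=d_i\equiv^{\cQ}d=\ol{ab}$, and so $a'b_i\equiv ab$ by \eqref{eq:types}. These types agree over $M$, which occupies the same coordinates in $b$ and $b_i$. Now apply Fact \ref{fact:kim}.

The last statement follows from Theorem \ref{thm:simple} and Fact \ref{fact:kim}.
\end{proof}

\section{Tame expansions of $(\Z,+)$}\label{sec:Z}

Let $F=\{n!:n<\omega\}$. The next fact comes from \cite[Proposition 4.2]{PaSk} and its proof, which relies on the results of \cite{CaZi} on naming a small set.

\begin{fact}[Palac\'in--Sklinos]\label{fact:PS}
The structure $(\Z,+,0,1,F)$ is superstable, and every subset of $F^n$ definable in it is definable with parameters in $(F,=)$.
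\end{fact}

We obtain the cases of \cite[Theorem D]{CDHJR} other than NIP and NTP$_2$, and a new supersimple case. There is no need to check that $F$ is algebraically embedded, or to use interpolative fusions.

\begin{corollary}
Let $\cN$ be a structure with universe $F$. If $\cN$ is stable (resp., superstable, simple, supersimple, $\NSOP$), then so is the expansion of $(\Z,+)$ by $F$ and $\cN$.
\end{corollary}

\begin{proof}
The theory $T=\Th(\Z,+,0,1,F)$ is superstable, so it has all five properties and $F$ is stably embedded in it. Let $\cQ$ be $\cN$ with every element named, which changes none of these properties. By Fact \ref{fact:PS}, every relation of $F_{\mathrm{ind}}$ is $\emptyset$-definable in $\cQ$. Apply Theorems \ref{athm:A} and \ref{athm:B}.
\end{proof}

\end{document}
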